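\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{reduction}{Reduction}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\LP}{\operatorname{LP}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\reach}{\operatorname{reach}}
\newcommand{\calD}{\mathcal D}
\newcommand{\calW}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\title{Tokenization: A Bicriteria Approximation Scheme\\ and a Tight Tradeoff}
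\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study \emph{Tokenization}, in which $K$ words are to be chosen so that a corpus splits into as few tokens as possible. Let $n$ be the length of the corpus, $M$ the length of its longest document, and $r$ the largest exponent of a repetition in it. Approximating the optimum $\OPT_K$ within $n^{1-\eps}$ is NP-hard even when $r=O(\log n)$. The best published bicriteria algorithm loses a factor $\sqrt M\log n$ in both vocabulary size and token count.

We give a deterministic polynomial-time algorithm that uses at most $(1+\eps)\OPT_K$ tokens, with a vocabulary larger than $K$ by a factor $O(r\eps^{-1}\log^2M\log(M/\eps))$. Thus a polylogarithmically larger vocabulary gives near-optimal compression on every corpus without long repetitions. On arbitrary corpora, for every fixed integer $k\ge1$, the algorithm uses $(k+\eps)\OPT_K$ tokens with $\widetilde O(M^{1/k})K$ words.

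We complement this with two lower bounds. A polynomial dependence on $r$ is needed for every token factor below $3/2$, unless $\mathsf P=\mathsf{NP}$. Under a sparse LPN assumption, the best token factor achievable with $\alpha K$ words is $\Theta(\log n/\log\alpha)$ for all $\log^4n\le\alpha\le n$. For a storage budget $B$ we obtain an $(O(\log^3B),O(\log\log B))$-bicriteria approximation.
\end{abstract}

\tableofcontents

\section{Introduction}

A language model reads text as a sequence of tokens, and its running time grows with the length of that sequence. A larger vocabulary shortens the sequence at the price of a larger embedding table. The two costs are different in kind: a factor of two in the token count at least doubles the work spent on every document, while the vocabulary size is a parameter that designers already vary widely. This suggests asking how many extra words an efficient algorithm needs in order to compress almost as well as the best vocabulary of size $K$.

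The underlying problem is to pick at most $K$ substrings of a corpus so as to minimize the number of pieces into which the documents can be cut, where each piece is a chosen substring or a single letter. The optimum $\OPT_K$ is a lower bound for every tokenizer with $K$ entries, including byte-pair encoding. An $(\alpha,\beta)$-bicriteria algorithm may use $\alpha K$ words and $\beta\OPT_K$ tokens.

Whittington, Bachmann and Pimentel~\cite{WBP} proved the problem NP-complete, and Kastreva et al.~\cite{KWKP1} proved it APX-hard on binary strings. Bastan, He, Pavan and Vinodchandran~\cite{BHPV}, Ion et al.~\cite{IMMP} and Kastreva et al.~\cite{KWKP2} then showed that no $n^{1-\eps}$-approximation exists unless $\mathsf P=\mathsf{NP}$. Within the budget, the best general ratio known is $O(n/\log n)$~\cite{BHPV,IMMP}. Good ratios are known for the number of symbols \emph{saved}~\cite{KV,IMMP}, but these do not bound the ratio of the token counts. Bastan et al.\ gave a bicriteria algorithm with $\alpha=\beta=O(\sqrt M\log n)$, the best published guarantee of this kind that we know. Meanwhile, Tempus et al.~\cite{Tempus} found experimentally that rounding a linear program comes within about one percent of the optimum on natural text. Kastreva et al.~\cite{KWKP2} therefore ask for guarantees that depend on properties of the data.

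Our main result (Theorem~\ref{thm:main}) is such a guarantee, and it depends on one easily computed number. Let $r$ be the largest exponent of a substring of the corpus; for instance, $01010$ has exponent $5/2$. We achieve
\[
 \beta=1+\eps\qquad\text{with}\qquad
 \alpha=O\bigl(r\,\eps^{-1}\log^2M\,\log(M/\eps)\bigr).
\]
The hard instances of~\cite{BHPV} have $r=O(\log n)$. On them, a polylogarithmically larger vocabulary brings the token factor from $n^{1-\eps}$ down to $1+\eps$. Random and randomly perturbed corpora also have $r=O(\log n)$. If long repetitions are present but occupy few positions, they cost only a small additive term.

On arbitrary corpora the same algorithm achieves $(\widetilde O(M^{1/k}),\,k+\eps)$ for every fixed $k$ and $\eps$. The case $k=3$ already improves both factors of~\cite{BHPV}. We also show that repetitions are a real obstacle. For $\beta<3/2$, the factor $r$ above cannot be replaced by $r^{o(1)}$ unless $\mathsf P=\mathsf{NP}$ (Theorem~\ref{thm:ug}, which uses the recently announced proof of the Unique Games Conjecture). Under sparse LPN, our token factor $O(\log n/\log\alpha)$ is optimal up to a constant for all $\log^4n\le\alpha\le n$ (Corollary~\ref{cor:tight}).

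We also treat the storage budget $B$ of~\cite{BHPV}, for which they obtained $O(\log n\log B)$ in both factors. The approximation scheme carries over, and on arbitrary corpora the token factor drops to $O(\log\log B)$ with storage factor $O(\log^3B)$.

As in~\cite{BHPV}, we first cover the corpus by overlapping occurrences of words and then turn the cover into a segmentation. Their conversion cuts where one occurrence ends, so it must be able to spell every suffix of a word, and this costs $\sqrt M$. We cut \emph{inside the overlap}, at a point determined by the text of the overlap alone. Both words contain that text, so they agree on the cut. The rule is chosen so that each word is cut at only a few places over all its possible overlaps. Unless an overlap is highly periodic, the conversion adds no tokens at all.

Several ingredients are borrowed. Our linear program strengthens the one in~\cite{Tempus}, and we round it by filtering in the manner of Lin and Vitter~\cite{LV}, followed by greedy set cover. The cutting rule adapts minimizers~\cite{SWA,Roberts} and the separate treatment of periodic regions in the synchronizing sets of Kempa and Kociumaka~\cite{KK}. We have not optimized constants or powers of $\log M$.

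\section{Preliminaries and model definitions}

\subsection{Tokenization}

A corpus $\calD$ is an explicitly written list of nonempty documents over an alphabet $\Sigma$. The algorithms work for every alphabet, in particular the binary one. The total length is $n$, the longest document has length $M\ge2$, and $\calW$ is the set of substrings of length at least two. Positions are numbered from $0$, and $s[i,j)$ consists of the letters of $s$ at positions $i,\dots,j-1$. An \emph{interval} always lies inside one document. Logarithms are binary, and $\widetilde O$ hides powers of $\log M$.

\begin{definition}[Tokenization]
For $V\subseteq\calW$, let $T(\calD,V)$ be the least total number of pieces in a segmentation of all documents into words of $V\cup\Sigma$. Given $K\ge1$, put $\OPT_K=\min\{T(\calD,V):|V|\le K\}$. Given a storage budget $B\ge2$, put $\OPT^{\rm st}_B=\min\{T(\calD,V):\sum_{w\in V}|w|\le B\}$.
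\end{definition}

To treat the two models together, we give a word the cost $c(w)=1$ in the first and $c(w)=|w|$ in the second, and write $c(V)=\sum_{w\in V}c(w)$. In both, a substring of $w$ costs at most $c(w)$.

\begin{definition}[Cover]
A \emph{cover} by $U\subseteq\calW$ is a set of intervals, each spelling a word of $U\cup\Sigma$, whose union contains every position of the corpus. The intervals may overlap. The least size of such a cover is $\Cov(\calD,U)$.
\end{definition}

\begin{definition}[Exponent]
A positive integer $\pi\le|w|$ is a \emph{period} of $w$ if any two letters of $w$ at distance $\pi$ are equal. The smallest period is $\per(w)$, and the \emph{exponent} of $w$ is $|w|/\per(w)$. We write $r$ for the largest exponent of a substring of the corpus, so $1\le r\le M$. We write $n_b$ for the number of positions that lie in some substring of exponent greater than $b$.
\end{definition}

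We use the theorem of Fine and Wilf~\cite{FW}: a word of length at least $\pi+\pi'$ with periods $\pi$ and $\pi'$ also has period $\gcd(\pi,\pi')$.

\subsection{Relevant Definitions For Hardness Proofs}

The first lower bound uses the subexponential form of the sparse LPN assumption, which goes back to Alekhnovich~\cite{Alek}; see also~\cite{ABW}.

\begin{assumption}[Sparse LPN]\label{as:lpn}
There are constants $\kappa\ge3$ and $\sigma\in(0,1)$ such that the following holds for all large $N$. Let $m=\lceil N^{1+\sigma}\rceil$, and let $A\in\{0,1\}^{m\times N}$ have independent uniformly random rows of weight $\kappa$. Let $\mathbf s\in\{0,1\}^N$ and $\mathbf u\in\{0,1\}^m$ be uniform, and let the entries of $\boldsymbol\xi\in\{0,1\}^m$ independently equal $1$ with probability $N^{-\sigma}$. Then no circuit of size $2^{N^\sigma}$ distinguishes $(A,\,A\mathbf s+\boldsymbol\xi\bmod2)$ from $(A,\mathbf u)$ with advantage at least $N^{-\sigma}$.
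\end{assumption}

The second uses \emph{difference systems modulo $q$}. Such a system is a list $E$ of equations $e$ of the form $z_u-z_v\equiv m_e\pmod q$, with $u\ne v$ and $0\le m_e<q$. Its \emph{value} is the largest fraction of equations satisfied by one assignment.

\begin{theorem}[\cite{KKMO,UGT}]\label{thm:kkmo}
For every fixed $\eta\in(0,1)$ and every sufficiently large fixed $q$, it is NP-hard to distinguish difference systems modulo $q$ of value at least $1-\eta$ from those of value at most $q^{-\eta/3}$.
\end{theorem}

Khot, Kindler, Mossel and O'Donnell~\cite{KKMO} derive this, with the better soundness $q^{-\eta/(2-\eta)}$, from the Unique Games Conjecture. The conjecture is proved in the preprint~\cite{UGT}. Only Theorem~\ref{thm:ug} depends on it.

\section{Tokenization}

\subsection{Hardness of approximation}

Both reductions use the fact that splitting a run of zeros into tokens is the same as writing its length as a sum. In the first, we hide sums of few numbers among random numbers.

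\begin{reduction}[Sparse LPN to Tokenization]\label{red:lpn}
Let $c_0=\sigma/(40(\kappa+3))$. Given a large $n$ and $\alpha\ge1$, put $\mu=\alpha\log n$ and $\beta=c_0\log n/\log\mu$, and suppose that $\beta\ge1$. Set
\[
 N=\lceil\mu^{3/\sigma}\rceil,\quad m=\lceil N^{1+\sigma}\rceil,\quad
 H=\lfloor\tfrac12\log n\rfloor,\quad Q=2^H,\quad K=2N.
\]
Since $\mu\le n^{c_0}$, we have $m=O(n^{1/4})$. For $\mathbf v\in\{0,\dots,Q-1\}^m$, the corpus $\calD_{\mathbf v}$ consists of the documents $0^{v_i+\kappa Q}$ and one more run of zeros that brings the total length to $n$. We call $\mathbf v$ \emph{planted} if it is drawn as
\[
 \mathbf v=\sum_{t<H}2^t\bigl(A\mathbf s^{(t)}+\boldsymbol\xi^{(t)}\bigr)\bmod Q.
\]
Here $A$ and the independent pairs $(\mathbf s^{(t)},\boldsymbol\xi^{(t)})$ are as in Assumption~\ref{as:lpn}, and the products are taken over the integers.
\end{reduction}

\begin{proposition}\label{prop:lpn}
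For large $n$, each of the following holds with probability at least $0.9$.
\begin{enumerate}
\item If $\mathbf v$ is planted, then $\OPT_K(\calD_{\mathbf v})\le(\kappa+3)m$.
\item If $\mathbf v$ is uniform, then every $V$ with $|V|\le\alpha K$ has $T(\calD_{\mathbf v},V)>\beta(\kappa+3)m$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:lpn}.

\begin{theorem}[Hardness of the tradeoff]\label{thm:lpn}
Under Assumption~\ref{as:lpn}, for every function $\alpha=\alpha(n)\ge1$, there is no polynomial-time $\bigl(\alpha,\ c_0\log n/\log(\alpha\log n)\bigr)$-bicriteria algorithm. This holds even for randomized algorithms that succeed with probability $2/3$, and even for corpora of zeros.
\end{theorem}

\begin{proof}
Fix a large $n$. A token factor below $1$ is impossible on a corpus with one document, so assume $\beta\ge1$ and use Reduction~\ref{red:lpn}. Run the supposed algorithm on $\calD_{\mathbf v}$, and accept if it returns at most $\alpha K$ words and at most $\beta(\kappa+3)m$ tokens. By Proposition~\ref{prop:lpn}, a planted vector is accepted with probability at least $0.6$ and a uniform one with probability at most $0.1$.

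We pass from one distribution to the other a binary digit at a time, as is done for LPN modulo powers of two in~\cite{LWYY}. For $0\le t\le H$, let $\mathcal H_t$ be the distribution of
\[
 \sum_{i<t}2^i\bigl(A\mathbf s^{(i)}+\boldsymbol\xi^{(i)}\bigr)+\sum_{t\le i<H}2^i\mathbf u^{(i)}\bmod Q,
\]
where the $\mathbf u^{(i)}$ are independent uniform bit vectors. Then $\mathcal H_0$ is uniform and $\mathcal H_H$ is planted. So for some $t$, the acceptance probabilities under $\mathcal H_t$ and $\mathcal H_{t+1}$ differ by at least $1/(2H)\ge N^{-\sigma}$.

Given a challenge $(A,\mathbf g)$, sample the expression for $\mathcal H_t$ with $\mathbf g$ in place of $\mathbf u^{(t)}$. If $\mathbf g$ is uniform, the result has distribution $\mathcal H_t$. Suppose instead that $\mathbf g=A\mathbf s+\boldsymbol\xi\bmod2$. Then $2^t\mathbf g$ differs from $2^t(A\mathbf s+\boldsymbol\xi)$ by multiples of $2^{t+1}$. The terms with $i>t$ add independent uniform multiples of $2^{t+1}$ modulo $Q$, which absorb this difference. Hence the result has distribution $\mathcal H_{t+1}$.

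Fixing the best random choices gives a circuit with advantage at least $N^{-\sigma}$. Its size is $n^{O(1)}\le2^{N^\sigma}$, because $N^\sigma\ge\log^3n$. This contradicts Assumption~\ref{as:lpn}.
\end{proof}

The second reduction gives worst-case hardness for small token factors.

\begin{reduction}[Difference systems to Tokenization]\label{red:ug}
Let $E$ be a difference system modulo $q$. Let $d_u$ be the number $\deg u$ of equations containing the variable $u$, rounded up to a power of two, and let $\Delta=\max_ud_u$. Give $u$ the copies $(u,i)$ for $1\le i\le qd_u$, and give each copy two letters $\mathtt a_{u,i}$ and $\mathtt b_{u,i}$. For each equation $z_u-z_v\equiv m_e$ and all copies $(u,i)$ and $(v,j)$, include the document
\[
 \mathtt a_{u,i}\;0^{\,q+m_e}\;\mathtt b_{v,j}
\]
exactly $\Delta^2/(d_ud_v)$ times. There are $d=q^2\Delta^2|E|$ documents, each of length at most $2q+1$. Set $K=13q|E|$.
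\end{reduction}

\begin{proposition}\label{prop:ug}
Fix $\eta,\theta\in(0,1)$, let $q$ be sufficiently large, and let $1\le\alpha\le q^{\eta/7}$.
\begin{enumerate}
\item If $E$ has value at least $1-\eta$, then $\OPT_K\le(2+\eta)d$.
\item If $E$ has value at most $q^{-\eta/3}$, then every $V$ with $|V|\le\alpha K$ has $T(\calD,V)>(3-\theta)d$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:ug}.

\begin{theorem}[Hardness in terms of the exponent]\label{thm:ug}
For every $\beta<3/2$ there is $c_1>0$ such that the following holds for every sufficiently large constant $M_0$. Unless $\mathsf P=\mathsf{NP}$, there is no polynomial-time $(M_0^{c_1},\beta)$-bicriteria algorithm for corpora with $r\le M\le M_0$ over an input-dependent alphabet.
\end{theorem}

\begin{proof}
Choose $\eta,\theta\in(0,1)$ with $\beta(2+\eta)\le3-\theta$. Put $c_1=\eta/8$ and $q=\lfloor(M_0-1)/2\rfloor$. For large $M_0$ we have $M_0^{c_1}\le q^{\eta/7}$. By Proposition~\ref{prop:ug}, comparing the algorithm's token count with $(3-\theta)d$ decides the problem in Theorem~\ref{thm:kkmo}.
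\end{proof}

\subsection{Bicriteria approximation algorithms}\label{sec:alg}

The algorithm takes an accuracy $\eps\in(0,1]$ and an integer $b$ with $2\le b\le M$. We write $K$ for the budget in either cost model.

\paragraph{Finding a cover.}
The following linear program has a variable $x_I\ge0$ for every interval $I$, including those of length one, and a variable $y_w\ge0$ for every $w\in\calW$. We fix $y_w=0$ when $c(w)>K$.
\begin{equation}\label{eq:lp}
\begin{aligned}
 \text{minimize}\quad&\textstyle\sum_Ix_I\\
 \text{subject to}\quad&\textstyle\sum_{I\ni p}x_I=1&&\text{for every position }p,\\
 &\textstyle\sum_{I\ni p,\ I\text{ spells }w}x_I\le y_w&&\text{for every position $p$ and every }w\in\calW,\\
 &\textstyle\sum_wc(w)y_w\le K.
\end{aligned}
\end{equation}
Call its value $\LP$. Every segmentation within the budget gives a feasible solution, so $\LP$ is at most the optimal token count. Summing the first constraint over $p$ gives $\sum_I|I|x_I=n$, and hence $\LP\ge n/M$.

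Fix an optimal solution and put $\delta=\eps/3$. For a position $p$, let $\reach(p)$ be the largest $e$ such that the intervals $[i,j)\ni p$ with $j\ge e$ have total $x$-weight at least $\delta$. Note that $\reach(p)\ge p+1$. A word \emph{serves} $p$ if it has an occurrence $[i,j)\ni p$ with $j\ge\reach(p)$. Given $U\subseteq\calW$, the position $p$ is \emph{open} if no word of $U\cup\Sigma$ serves it. We choose $U$ greedily so that few positions remain open.

\paragraph{Cutting an overlap.}
Suppose that two occurrences overlap in the text $z$. We will delete $\rho(z)$ letters from the end of the first and $\lambda(z)$ letters from the start of the second. Any gap that this opens is spelled by extra tokens, which we call the \emph{fillers} of $z$. The rule uses a linear order $\prec$ on the substrings of the corpus, to be chosen in Lemma~\ref{lem:few}.

If $|z|\le1$, put $\lambda(z)=0$ and $\rho(z)=|z|$. Otherwise, the \emph{scale} of $z$ is the power of two $\ell$ with $2\ell\le|z|<4\ell$. At scale $\ell$, a \emph{window} is a substring of length $\ell$ at a specified position. It is \emph{periodic} if its smallest period is at most $\ell/3$. A \emph{switch} is a position $i$ such that there are windows at $i-1$ and $i$, and exactly one of them is periodic. There are three cases, and only the last has fillers.

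\textit{Case 1: no window of $z$ is periodic.} Let $i$ be the leftmost position of the $\prec$-least window. Put $\lambda(z)=i$ and $\rho(z)=|z|-i$.

\textit{Case 2: some windows are periodic and some are not.} Let $i$ be the leftmost switch. Put $\lambda(z)=i$ and $\rho(z)=|z|-i$.

\textit{Case 3: all windows are periodic.} Let $\pi=\per(z)$, and let $u$ be the lexicographically least substring of $z$ of length $\pi$. Write $z=z'u^tz''$ with $|z'|,|z''|<\pi$. Let $h=\lfloor\ell/\pi\rfloor$, and let $j$ be the largest integer with $b^j\le h$. Let $t'$ be the least multiple of $b^j$ with $t'\ge t-h$. Put
\[
 \lambda(z)=|z'|+h\pi,\qquad\rho(z)=t'\pi+|z''|,\qquad f=t'+h-t.
\]
Since $0\le f<b^j$, we can write $f=\sum_{i<j}f_ib^i$ in base $b$. The fillers are the words $u^{f_ib^i}$ with $f_i\ne0$.

For a word $w$, define the sets of its possible trims, where the prefix or suffix may be empty:
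\[
 L(w)=\{\lambda(z):z\text{ is a prefix of }w\},\qquad
 R(w)=\{\rho(z):z\text{ is a suffix of }w\}.
\]
Let $F(w)$ be the set of all fillers of prefixes of $w$. We replace $w$ by
\[
 V_w=\calW\cap\Bigl(F(w)\cup\bigl\{w[i,|w|-i'):i\in L(w),\ i'\in R(w),\ i+i'<|w|\bigr\}\Bigr).
\]

\begin{algorithm}[ht]
\caption{Cover and Cut}\label{alg:main}
\KwIn{corpus $\calD$, budget $K$, accuracy $\eps$, base $b$}
Solve~\eqref{eq:lp}, set $\delta\gets\eps/3$, and compute $\reach(p)$ for every position $p$\;
$U\gets\emptyset$\;
\While{more than $\delta n/M$ positions are open}{
 add to $U$ a word $w\in\calW$ with $c(w)\le K$ that serves the most open positions per unit cost\;
}
Compute the order $\prec$ of Lemma~\ref{lem:few} for $U$\;
\KwOut{$V=\bigcup_{w\in U}V_w$ and a shortest segmentation of $\calD$ over $V\cup\Sigma$}
\end{algorithm}

\subsection{Analysis}

\begin{theorem}[Main bicriteria guarantee]\label{thm:main}
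Let $\eps\in(0,1]$ be rational, let $2\le b\le M$ be an integer, and put $k=\max\{1,\lceil\log_br\rceil\}$. Algorithm~\ref{alg:main} runs in deterministic polynomial time and returns $V\subseteq\calW$ with
\[
 |V|=O\bigl(b\,\eps^{-1}\log^2M\,\log(M/\eps)\bigr)\cdot K
\]
and
\[
 T(\calD,V)\le\min\Bigl\{(1+\eps)\,k\,\OPT_K,\ \ (1+\eps)\OPT_K+\frac{n_b}{b}\Bigr\}.
\]
In particular, $T(\calD,V)\le(1+\eps)\OPT_K$ whenever $r\le b$.
\end{theorem}

\begin{lemma}[Cost of the cover]\label{lem:cover}
The set $U$ satisfies $c(U)\le(1+\delta^{-1}\ln(M/\delta))K$ and $\Cov(\calD,U)\le(1+\eps)\LP$.
\end{lemma}

\begin{proof}
If $\reach(p)=p+1$, the letter at $p$ serves $p$. So an open position has $\reach(p)\ge p+2$, and all intervals $[i,j)\ni p$ with $j\ge\reach(p)$ spell words of $\calW$. These intervals have weight at least $\delta$. The second constraint of~\eqref{eq:lp} now gives
\[
 \sum_{w\text{ serves }p}y_w\ge\delta .
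\]
Suppose that $P$ positions are open and that $w$ serves $P_w$ of them. Then $\sum_wy_wP_w\ge\delta P$, while $\sum_wy_wc(w)\le K$. Hence the chosen word has $P_w/c(w)\ge\delta P/K$. After words of total cost $C$ have been chosen, at most $n\exp(-\delta C/K)$ positions are therefore open. Just before the last choice this number exceeds $\delta n/M$, so at that time $C<K\delta^{-1}\ln(M/\delta)$. The last word costs at most $K$.

To build a cover, scan each document from the left, and let $p$ be the first uncovered position. If $p$ is open, take its letter. This happens at most $\delta n/M\le\delta\LP$ times in all. Otherwise, take an occurrence of a word of $U\cup\Sigma$ that contains $p$ and has right endpoint at least $\reach(p)$.

Charge a step of the second kind to the intervals $[i,j)\ni p$ with $j\le\reach(p)$. By the maximality of $\reach(p)$, their weight exceeds $1-\delta$. Their right endpoints lie in $(p,\reach(p)]$, and all later steps in the document are at positions at least $\reach(p)$. So no interval is charged twice, and there are at most $\LP/(1-\delta)$ such steps. Finally, $1/(1-\delta)+\delta\le1+3\delta=1+\eps$.
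\end{proof}

\begin{lemma}[Windows]\label{lem:windows}
Fix a scale $\ell$ and a word of length at least $\ell$.
\begin{enumerate}
\item[(a)] Two equal nonperiodic windows at different positions start more than $\ell/3$ apart.
\item[(b)] If all windows are periodic, then each has the same smallest period as the whole word.
\item[(c)] If the word has at most $3\ell$ windows, then it has at most $18$ switches.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the distance between two equal overlapping windows is a period of each.

Now consider two periodic windows at distance at most $\ell/3$, with smallest periods $\pi$ and $\pi'$. They share at least $2\ell/3\ge\pi+\pi'$ letters, so the shared part has period $\gcd(\pi,\pi')$. It contains a full period of each window, so both windows have period $\gcd(\pi,\pi')$. Thus $\pi=\pi'$, and the union of the two windows has period $\pi$.

Applying this to adjacent windows gives (b), since any two letters at distance $\pi$ lie in a common window. It also shows that every window between the two is periodic. Hence distinct maximal groups of consecutive periodic windows start more than $\ell/3$ apart. Among $3\ell$ windows there are at most nine groups, and each accounts for at most two switches.
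\end{proof}

\begin{lemma}[Validity of the cut]\label{lem:cut}
For every substring $z$ of the corpus, we have $0\le|z|-\rho(z)\le\lambda(z)\le|z|$, and the fillers concatenate to $z[\,|z|-\rho(z),\lambda(z))$. There are at most $k-1$ fillers. If there is at least one, then $z$ has exponent greater than $b$ and at most $|z|/b$ fillers. In Case~3, moreover, $0<t'<6b\cdot b^j$.
\end{lemma}

\begin{proof}
Outside Case~3 we have $\lambda(z)+\rho(z)=|z|$ and there are no fillers. In Case~3, Lemma~\ref{lem:windows}(b) gives $\pi\le\ell/3$, so $h\ge3$. The substrings of $z$ of length $\pi$ are the rotations of $z[0,\pi)$, and these rotations are distinct because $\pi$ is the smallest period. So the factorization $z'u^tz''$ exists and is unique.

We have $t\pi>|z|-2\pi>\ell\ge h\pi$, so $t>h$. Also $t<4\ell/\pi<4(h+1)\le6h$. It follows that
\[
 0<t'<t-h+b^j\le t<6h<6b\cdot b^j .
\]
Thus both trims lie in $[0,|z|]$. The first occurrence keeps $z'u^{t-t'}$, and the second loses $z'u^h$. The gap between them is $u^f$, which the fillers spell.

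There are at most $j$ fillers. Since $b^j\le h<|z|/\pi\le r$, we get $j\le k-1$. If $j\ge1$, then the exponent $|z|/\pi$ exceeds $b^j\ge jb$, which gives both remaining claims.
\end{proof}

The next lemma is the reason for cutting in this way. A word has up to $M$ prefixes, but they produce only a few distinct trims.

\begin{lemma}[Few trims]\label{lem:few}
Let $\Lambda=\lfloor\log M\rfloor$. Given $U\subseteq\calW$, one can compute in deterministic polynomial time an order $\prec$ such that
\[
 \sum_{w\in U}c(w)\,|L(w)|\,|R(w)|=O(b\Lambda^2)\,c(U).
\]
Moreover, $|F(w)|\le b\Lambda^2$ for every $w\in U$.
\end{lemma}

\begin{proof}
Fix $w$. At most $\Lambda$ scales $\ell$ satisfy $2\ell\le|w|$. For each of them, call the first and the last $\min\{|w|,4\ell-1\}$ letters of $w$ its \emph{head} and its \emph{tail}. Each has at most $3\ell$ windows. Every prefix of scale $\ell$ lies in the head, and every suffix of scale $\ell$ lies in the tail. We count the trims at scale $\ell$ by cases.

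\textit{Case 3.} Every window of $z$ has smallest period $\pi$ and contains all rotations of $u$. So for a prefix $z$, the first window of $w$ determines $\pi,u,z',h$ and $j$. This gives one value of $\lambda$ and at most $(b-1)j\le b\Lambda$ fillers, which proves the bound on $|F(w)|$. For a suffix $z$, the last window of $w$ determines $\pi,z''$ and $j$. By Lemma~\ref{lem:cut} there are at most $6b$ values of $t'$, and hence of $\rho$.

\textit{Case 2.} The cut is a switch of the head or of the tail. By Lemma~\ref{lem:windows}(c), this gives at most $18$ values of each trim.

\textit{Case 1.} Let $\tau=\lfloor\ell/3\rfloor$. A \emph{block} consists of $\tau+1$ consecutive nonperiodic windows. By Lemma~\ref{lem:windows}(a), they spell a set $S$ of $\tau+1>\ell/3$ distinct words. Each block gives two \emph{tests} $(g,S)$, in which $g$ is its first or its last window. A test \emph{succeeds} if $g$ is the $\prec$-least word of $S$.

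A word $z$ of scale $\ell$ has at least $\ell+1\ge2\tau+1$ windows. So its least window is the first or the last window of a block inside $z$, and the corresponding test succeeds. The position of that window in $w$ determines $\lambda(z)$ if $z$ is a prefix, and $\rho(z)$ if $z$ is a suffix.

Let $X_w$ and $Y_w$ be the numbers of successful tests in the heads and in the tails, over all scales. Including the words $z$ with $|z|\le1$, we obtain
\[
 |L(w)|\le20\Lambda+X_w,\qquad|R(w)|\le16b\Lambda+Y_w.
\]

Now let $\prec$ be uniformly random. A test succeeds with probability $1/|S|<3/\ell$, and a head or tail has at most $6\ell$ tests. Hence $\mathbb EX_w$ and $\mathbb EY_w$ are at most $18\Lambda$. Consider two tests $(g,S)$ and $(g',S')$ with $g\ne g'$. If both succeed, then $g$ or $g'$ is least in $S\cup S'$. So the probability that both succeed is exactly
\begin{equation}\label{eq:pair}
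 \frac{[g\notin S']}{|S\cup S'|\,|S'|}+\frac{[g'\notin S]}{|S\cup S'|\,|S|}\ \le\ \frac2{|S|\,|S'|},
\end{equation}
where the brackets denote indicators. If $g=g'$, the probability is $1/|S\cup S'|\le1/|S|$. A word $g$ belongs to a single scale, and by Lemma~\ref{lem:windows}(a) it occurs at most nine times in the tail of that scale. So a given head test shares its word $g$ with at most $18$ tail tests. Therefore
\[
 \mathbb E[X_wY_w]\le2(18\Lambda)^2+18\cdot18\Lambda .
\]
It follows that $\Psi=\sum_{w\in U}c(w)(20\Lambda+X_w)(16b\Lambda+Y_w)$ has expectation $O(b\Lambda^2)c(U)$.

To derandomize, fix $\prec$ from its least element upward, each time choosing the next element so as to minimize the conditional expectation of $\Psi$. At any stage, a test whose set contains an already placed word is decided. The other tests see a uniformly random order, so the exact probabilities above still apply to them. There are polynomially many pairs of tests, so each conditional expectation can be computed in polynomial time. The final order has $\Psi\le\mathbb E\Psi$.
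\end{proof}

\begin{lemma}[Cover to partition]\label{lem:partition}
For every $U\subseteq\calW$ and every order $\prec$, the vocabulary $V=\bigcup_{w\in U}V_w$ satisfies
\[
 T(\calD,V)\le\min\{k\cdot\Cov(\calD,U),\ \Cov(\calD,U)+n_b/b\}.
\]
\end{lemma}

\begin{proof}
Take a smallest cover of a document $s$, and list its intervals $I_i=[a_i,e_i)$, for $1\le i\le\nu$, by their left endpoints. No interval is redundant. Hence both endpoint sequences strictly increase, and
\[
 a_{i+1}\le e_i,\qquad e_i<a_{i+2}
\]
whenever these are defined. So the overlaps $z_i=s[a_{i+1},e_i)$, which may be empty, occupy disjoint intervals. Let $z_0$ and $z_\nu$ be empty, and trim $I_i$ to
\[
 J_i=\bigl[\,a_i+\lambda(z_{i-1}),\ e_i-\rho(z_i)\,\bigr).
\]
For $1<i<\nu$ this is nonempty, since $a_i+\lambda(z_{i-1})\le e_{i-1}<a_{i+1}\le e_i-\rho(z_i)$. For $i=1$ and $i=\nu$ it is nonempty because the endpoints strictly increase.

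If $I_i$ is a single letter, it meets no other interval, and $J_i=I_i$. Otherwise $I_i$ spells some $w\in U$, which has $z_{i-1}$ as a prefix and $z_i$ as a suffix. Then $J_i$ spells a word of $V_w\cup\Sigma$.

By Lemma~\ref{lem:cut}, the fillers of $z_i$ spell exactly the gap between $J_i$ and $J_{i+1}$. If there are any, then $I_{i+1}$ spells a word $w'\in U$ with prefix $z_i$, so they lie in $V_{w'}\cup\Sigma$. Thus the $\nu$ trimmed intervals and the fillers form a segmentation of $s$.

Each overlap has at most $k-1$ fillers, which gives the first bound. For the second, an overlap $z_i$ with fillers has at most $|z_i|/b$ of them, and all its positions are counted in $n_b$. Since the overlaps are disjoint, the corpus needs at most $n_b/b$ fillers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every word of $V_w$ is a substring of $w$. So Lemmas~\ref{lem:few} and~\ref{lem:cover} give
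\[
 c(V)\le\sum_{w\in U}c(w)\bigl(|L(w)|\,|R(w)|+|F(w)|\bigr)
 =O\bigl(b\,\eps^{-1}\log^2M\,\log(M/\eps)\bigr)K.
\]
The token bounds follow from Lemma~\ref{lem:partition} and $\Cov(\calD,U)\le(1+\eps)\LP\le(1+\eps)\OPT_K$. The linear program has polynomial size, the greedy loop has at most $n$ rounds, and the final segmentation is a shortest-path computation.
\end{proof}

\begin{corollary}[Arbitrary corpora]\label{cor:tight}
\leavevmode
\begin{enumerate}
\item For every fixed integer $k\ge1$ and fixed $\eps>0$, there is a polynomial-time $(O(M^{1/k}\log^3M),\,k+\eps)$-bicriteria algorithm.
\item For large $n$ and $\log^4n\le\alpha\le n$, there is a polynomial-time $(\alpha,\,O(\log n/\log\alpha))$-bicriteria algorithm. Under Assumption~\ref{as:lpn}, this token factor is optimal up to a constant.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first part, take $b=\lceil M^{1/k}\rceil$ and accuracy $\min\{1,\eps/k\}$. For the second, take accuracy $1$ and $b=\min\{M,\lceil\alpha^{1/5}\rceil\}$. The vocabulary factor is $O(\alpha^{1/5}\log^3n)=O(\alpha^{19/20})$, which is at most $\alpha$ for large $n$. The token factor is at most $2\lceil5\log n/\log\alpha\rceil$. Theorem~\ref{thm:lpn} gives the lower bound, because $\log(\alpha\log n)\le2\log\alpha$.
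\end{proof}

\begin{remark}[Corpora with small exponent]
In the hard instances of~\cite{BHPV}, each document is a concatenation of code blocks of a common length $l=O(\log n)$, and each block occurs in the document only once. A substring with period $\pi$ and length at least $\pi+2l$ would repeat a block. So $r<2l+1$.

Suppose instead that each letter of the corpus, given all earlier letters, takes any particular value with probability at most $1-\gamma$. This holds, for example, if the bits of an arbitrary binary corpus are flipped independently with probability $\gamma\le1/2$. A substring of exponent at least $t+1$, with a given start and period, forces at least $t$ letters. A union bound over the at most $n^2$ starts and periods gives $r=O(\gamma^{-1}\log n)$ with probability at least $1-1/n$.

In both settings, Theorem~\ref{thm:main} gives $(1+\eps)\OPT_K$ tokens with $O(\log^4n)K$ words, for fixed $\eps$ and $\gamma$.
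\end{remark}

\begin{remark}[Rounding ConvexTok]
The program of~\cite{Tempus} requires only $x_I\le y_w$ for each occurrence $I$ of $w$. At most $\lceil r\rceil$ occurrences of one word contain a given position. So multiplying $y$ by $\lceil r\rceil$ turns any of its solutions into a solution of~\eqref{eq:lp} with budget $\lceil r\rceil K$. Our token bounds therefore also hold against the value of that program, at the price of one more factor $\lceil r\rceil$ in the vocabulary.
\end{remark}

\subsection{Storage Budget}

Under a storage budget short words are cheap, so we can afford many more short fillers. This improves the dependence on $k$ exponentially.

\begin{theorem}\label{thm:storage}
Let $M'=\min\{M,B\}$. For a rational $\eps\in(0,1]$ and an integer $2\le b\le M'$, put $k=\max\{1,\lceil\log_b\min\{r,B\}\rceil\}$. A deterministic polynomial-time algorithm returns $V\subseteq\calW$ with
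\[
 \sum_{w\in V}|w|=O\bigl(b\,\eps^{-1}\log^2M'\log(M'/\eps)\bigr)B,\qquad
 T(\calD,V)\le(1+\eps)\bigl(1+\lceil\log k\rceil\bigr)\OPT^{\rm st}_B.
\]
In particular, the token factor is $1+\eps$ when $r\le b$. Taking $b=2$ and $\eps=1$ gives an $(O(\log^3B),\,O(1+\log\log B))$-bicriteria algorithm for every corpus.
\end{theorem}

The proof is in Appendix~\ref{app:storage}.

\paragraph{AI Disclosure.} This paper was written by an AI system. Its proofs have not been independently refereed.

\appendix

\section{Proof of Proposition~\ref{prop:lpn}}\label{app:lpn}

\begin{proof}
Suppose that $\mathbf v$ is planted, and put $\mathbf w=\sum_{t<H}2^t\mathbf s^{(t)}$. The integer
\[
 Y_i=(A\mathbf w)_i+\sum_{t<H}2^t\xi^{(t)}_i
\]
is less than $(\kappa+1)Q$ and congruent to $v_i$ modulo $Q$. So $Y_i=v_i+\nu_iQ$ with $0\le\nu_i\le\kappa$, and document $i$ has length $Y_i+(\kappa-\nu_i)Q$.

Take the runs of zeros whose lengths are the entries of $\mathbf w$, the powers $2^t$ for $t<H$, and $Q,2Q,\dots,\kappa Q$. Add the padding document, and discard words not in $\calW$. This leaves at most $N+H+\kappa+1\le K$ words. Document $i$ needs at most $\kappa+1$ tokens, plus one for each $t$ with $\xi_i^{(t)}=1$. The expected number of nonzero noise entries is $mHN^{-\sigma}=o(m)$, so with probability at least $0.9$ there are at most $m$. The total is then at most $(\kappa+2)m+1\le(\kappa+3)m$.

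For the second claim, we count the vectors $\mathbf v$ for which some $V$ with $|V|\le\alpha K$ uses at most $T_0=\lfloor\beta(\kappa+3)m\rfloor$ tokens. The word lengths in $V$ can be listed in at most $n^{\alpha K}$ ways. Given the list, $\mathbf v$ is determined by the token sequence of the first $m$ documents, with a mark on each token that ends a document. After padding to length $T_0$, there are at most $(2\alpha K+2)^{T_0}$ such sequences. For large $n$,
\[
 \alpha K\log n=2\mu N\le m,\qquad\log(2\alpha K+2)\le(5/\sigma)\log\mu .
\]
The second inequality and the choice of $c_0$ give $T_0\log(2\alpha K+2)\le\frac18m\log n$. So there are at most $2^{m+(m\log n)/8}$ such vectors, out of $Q^m\ge2^{(m\log n)/2-m}$. This fraction is below $0.1$ for large $n$.
\end{proof}

\section{Proof of Proposition~\ref{prop:ug}}\label{app:ug}

\begin{proof}
Every equation contributes the same number of documents. So a uniformly random document corresponds to a uniform equation together with independent uniform copies of its two variables. There are $\sum_uqd_u\le4q|E|$ copies.

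Let $z$ satisfy a $1-\eta$ fraction of the equations, with $0\le z_u<q$, and put $\bar z_u=(-z_u)\bmod q$. For each copy take the words
\[
 \mathtt a_{u,i}0^{z_u},\qquad\mathtt a_{u,i}0^{z_u+q},\qquad0^{\bar z_u}\mathtt b_{u,i},
\]
and add $0^t$ for $q\le t<2q$. Discarding words not in $\calW$ leaves at most $12q|E|+q\le K$ words. Every document needs at most three tokens. If $z_u-z_v\equiv m_e$, then $q+m_e-\bar z_v$ lies in $[0,2q)$ and is congruent to $z_u$, so two tokens suffice. This proves the first claim.

For the second, suppose that $|V|\le\alpha K$ and $T(\calD,V)\le(3-\theta)d$. Then at least a $\theta/2$ fraction of the documents use one or two tokens. A fixed word equals a random document with probability at most $\deg u/(|E|\cdot qd_u\cdot qd_v)\le1/(q^2|E|)$, where $u$ and $v$ are the variables named in it. So for large $q$, the fraction of documents that use one token is at most $13\alpha/q\le\theta/8$.

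Give each copy the list of residues
\[
 \mathcal L_{u,i}=\{0\}\cup\{t\bmod q:\mathtt a_{u,i}0^t\in V\}\cup\{-t\bmod q:0^t\mathtt b_{u,i}\in V\}.
\]
A document with two tokens splits as $\mathtt a_{u,i}0^t$ followed by $0^{t'}\mathtt b_{v,j}$, where $t+t'=q+m_e$. Its equation is then satisfied by the residues $t\in\mathcal L_{u,i}$ and $-t'\in\mathcal L_{v,j}$.

The lists satisfy $\sum_{u,i}(|\mathcal L_{u,i}|-1)\le\alpha K$. A given copy appears in a random document with probability $\deg u/(qd_u|E|)\le1/(q|E|)$. So the two lists of a random document have expected total size at most $2+13\alpha\le15\alpha$. By Markov's inequality, this total exceeds $120\alpha/\theta$ with probability at most $\theta/8$. Hence at least a $\theta/4$ fraction of the documents have two tokens and two lists of size at most $120\alpha/\theta$.

For each variable independently, choose a random copy and then a random element of its list. The expected fraction of satisfied equations is at least
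\[
 \frac\theta4\Bigl(\frac\theta{120\alpha}\Bigr)^2\ge\frac{\theta^3}{57600}\,q^{-2\eta/7}.
\]
For large $q$ this exceeds $q^{-\eta/3}$, which proves the second claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:storage}}\label{app:storage}

\begin{proof}
Use $c(w)=|w|$ and the budget $B$. Every interval with positive weight in~\eqref{eq:lp}, and every word of $U$, has length at most $M'$. Every overlap has exponent at most $\min\{r,B\}$. The earlier lemmas use $M$ and $r$ only as bounds on these quantities, so we may replace them by $M'$ and $\min\{r,B\}$ throughout.

We change only the fillers. In Case~3, split the $j$ digits of $f$ into consecutive groups of sizes $1,2,4,\dots$, starting from the most significant digit; the last group may be smaller. If a group contributes the amount $f'>0$ to $f$, use the single filler $u^{f'}$. There are $\lceil\log(j+1)\rceil\le\lceil\log k\rceil$ groups. The proof of Lemma~\ref{lem:partition} therefore gives
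\[
 T(\calD,V)\le(1+\lceil\log k\rceil)\Cov(\calD,U).
\]

It remains to bound the total length of $F(w)$. At a scale $\ell$, the first window of $w$ determines $u$ and $j$. Number the groups from $i=0$. Group $i$ has at most $2^i$ digits, and $2^i-1$ digits lie above it. So its contribution takes at most $b^{2^i}$ values, each less than $b^{j-2^i+1}$. Its possible fillers thus have total length at most $b^{j+1}\pi\le bh\pi\le b\ell$.

There are at most $j\le\Lambda$ groups, and the scales of $w$ sum to at most $|w|$. Hence the words of $F(w)$ have total length at most $b\Lambda|w|$. The sets $L(w)$ and $R(w)$ are unchanged, so Lemma~\ref{lem:few} gives $c(V)=O(b\Lambda^2)c(U)$. Lemma~\ref{lem:cover} completes the proof.
\end{proof}

\section*{Index of Notation}
\begin{tabular}{@{}ll@{}}
$\calD,\ n,\ M,\ \calW$ & corpus, total length, longest document length, candidate words\\
$K,\ B,\ c(w)$ & cardinality budget, storage budget, cost of a word\\
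$T(\calD,V),\ \Cov(\calD,U)$ & sizes of a smallest segmentation and of a smallest cover\\
$\alpha,\ \beta$ & vocabulary factor and token factor\\
$r,\ n_b$ & largest exponent; number of positions in substrings of exponent above $b$\\
$b,\ k$ & base for the fillers; one plus the bound on fillers per overlap\\
$\LP,\ \delta,\ \reach(p)$ & value of~\eqref{eq:lp}, filtering threshold, required right endpoint at $p$\\
$\ell,\ \Lambda$ & scale of an overlap; bound on the number of scales\\
$\lambda(z),\ \rho(z)$ & trims of the second and of the first occurrence at an overlap $z$\\
$L(w),\ R(w),\ F(w),\ V_w$ & left trims, right trims, fillers and replacement words of $w$
\end{tabular}

\end{document}
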